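\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LLY}{\mathrm{LLY}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mad}{\operatorname{mad}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Kmax}{\kappa_{\max}^{\LLY}}
\newcommand{\eps}{\varepsilon}

\title[Prescribed bounds, attainment, and the girth threshold]
{Extremal Lin--Lu--Yau Curvature: Prescribed Bounds, Attainment, and the
Girth Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C12, 05C63, 05C81, 68Q17}
\keywords{Lin--Lu--Yau curvature, prescribed curvature, maximum average
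degree, girth, locally finite graph, existential theory of the reals}

\begin{document}

\begin{abstract}
Let $\Kmax(G)$ be the supremum, over positive edge weights, of the infimum
of the Lin--Lu--Yau curvature of a connected locally finite graph $G$. Xia
proved that
\[
\Kmax(G)=\frac4{\mad(G)}-2
\]
when $G$ has girth at least $6$. For the same graphs we determine exactly
which functions $k:E(G)\to(-2,\infty)$ are lower bounds for the curvature
of some weight, and when that weight is unique. This recovers the formula
and settles attainment and uniqueness on infinite graphs. For instance, an
infinite graph of this kind with maximum average degree $D$ and a unique
maximizing weight exists if and only if $D$ is irrational and $D>2$. We
then show that the formula has no analogue at girth $5$, even in bounded
degree. There $\Kmax(G)$ is not determined by the finite subgraphs of $G$.
For finite $G$ it is NP-hard to approximate within an additive constant,
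and deciding whether $\Kmax(G)\ge-1$ is complete for the existential theory
of the reals.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A basic question about a notion of curvature is which lower bounds a given
space can support. For graphs it is natural to keep the combinatorial
metric fixed and to vary the random walk by means of edge weights. We study
this question for the curvature of Lin, Lu, and Yau \cite{LLY}, a
modification of Ollivier's coarse Ricci curvature \cite{Ollivier}, in the
weighted form of M\"unch and Wojciechowski \cite{MW}.

Let $G=(V,E)$ be a simple, connected, locally finite graph with
$E\ne\varnothing$. A \emph{weight} is a map $w:E\to(0,\infty)$, and
$\kappa^w_{\LLY}(e)$ is the curvature it gives to the edge $e$. Xia
\cite{Xia} introduced the extremal curvature
\[
\Kmax(G):=\sup_{w}\,\inf_{e\in E}\kappa^w_{\LLY}(e).
\]
Write $E(S)$ for the set of edges with both ends in $S\subseteq V$, and
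$\mad(G)$ for the supremum of $2|E(S)|/|S|$ over finite nonempty $S$. The
main result of that paper \cite[Theorem~1.2]{Xia} is
\begin{equation}\label{eq:xia}
\Kmax(G)=\frac4{\mad(G)}-2\qquad\text{if }\girth(G)\ge6.
\end{equation}
This formula concerns constant lower bounds, and it does not say whether
the supremum is attained. It also raises the question of what replaces it
when shorter cycles are present. We treat arbitrary lower bounds, endpoint
cases included, at girth at least $6$, and we prove that nothing comparable
holds at girth $5$.

\begin{definition}[Defect]\label{def:defect}
Let $k:E\to(-2,\infty)$. A weight $w$ is \emph{$k$-admissible} if
$\kappa^w_{\LLY}(e)\ge k_e$ for all $e\in E$. The \emph{defect} of a finite
set $S\subseteq V$ is
\[
\delta(S):=|S|-|E(S)|-\frac12\sum_{e\in E(S)}k_e .
\]
With $S$ ranging over finite sets, put
\[
\gamma(x):=\inf_{S\ni x}\delta(S),
\qquad
\gamma(x,y):=\inf_{S\ni x,\ S\not\ni y}\delta(S).
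\]
\end{definition}

Thus $\delta(S)$ is the Euler characteristic of the subgraph induced on $S$
minus half its total prescribed curvature. The range of $k$ reflects the
fact that the curvature of an edge always exceeds $-2$.

\begin{theorem}[Prescribed lower bounds]\label{thm:main}
Let $\girth(G)\ge6$ and $k:E\to(-2,\infty)$. A $k$-admissible weight exists
if and only if
\begin{equation}\label{eq:H}\tag{H}
\begin{aligned}
\delta(S)&\ge0&&\text{for every finite }S\subseteq V,\\
\gamma(x,y)&>0&&\text{for every ordered pair }x\sim y.
\end{aligned}
\end{equation}
In that case exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Critical case.)} $\gamma(x)=0$ for all $x$. The
$k$-admissible weight is unique up to scaling, and its curvature equals
$k$. After rescaling, it is the edgewise limit of every sequence of weights
$w^{(j)}$ such that $\liminf_j\kappa^{w^{(j)}}_{\LLY}(e)\ge k_e$ for all
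$e$.
\item \textup{(Subcritical case.)} $\gamma(x)>0$ for all $x$. Some weight
satisfies $\kappa^w_{\LLY}(e)>k_e$ for all $e$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq:xia} follows at once. For constant $k$, the first line of
\eqref{eq:H} says that $k\le4/\mad(G)-2$. If this inequality is strict,
then $\delta(S)$ is at least a fixed positive multiple of $|S|$, so the
second line holds too.

Other special cases of Theorem~\ref{thm:main} are known. Lin and Liu
\cite{LinLiu} settled existence and uniqueness of constant-curvature
weights on finite graphs. The case $k=0$ is \cite[Theorem~1.7]{Xia}, and
constants $k>0$ are treated in \cite{XiaP}. On a finite graph, prescribing
the curvature amounts to scaling the incidence matrix to given row and
column sums, which is a classical problem \cite{RS}. The substance of
Theorem~\ref{thm:main} is therefore the infinite case. There Hua, Lin, and
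Liu \cite{HLL} prove convergence results for a Ricci flow whose target
curvature is assumed to be realized by a weight, and they prove uniqueness
under summability or boundedness conditions on $\log w$.
Theorem~\ref{thm:main} assumes nothing about the degrees or about the size
of $w$.

A weight is \emph{maximizing} if it attains $\Kmax(G)$. If $\girth(G)\ge6$
and $\mad(G)=\infty$, then $\Kmax(G)=-2$ and all weights are maximizing.
When $\mad(G)<\infty$ we put, for finite $S$,
\[
b(S):=\tfrac12\mad(G)\,|S|-|E(S)|\ \ge0 .
\]

\begin{theorem}[Attainment on locally finite graphs]\label{thm:attain}
Let $\girth(G)\ge6$ and $\mad(G)<\infty$. A maximizing weight exists if and
only if
\begin{equation}\label{eq:balanced}
\inf_{S\ni x,\ S\not\ni y}b(S)>0
\qquad\text{for every ordered pair }x\sim y.
\end{equation}
It is then unique up to scaling if and only if $\inf_{S\ni x}b(S)=0$ for
one, equivalently every, vertex $x$. In that case its curvature is
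constant.
\end{theorem}

For finite $G$, condition \eqref{eq:balanced} says that no proper subgraph
has average degree $\mad(G)$, and we recover \cite[Theorem~1.3]{Xia}.
Whether this simpler condition suffices for infinite graphs depends on the
arithmetic of $\mad(G)$.

\begin{theorem}[Rational and irrational densities]\label{thm:arith}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $G$ be infinite, with $\girth(G)\ge6$ and $\mad(G)$ rational. A
maximizing weight exists if and only if no finite subgraph has average
degree $\mad(G)$. It is never unique up to scaling.
\item For every irrational $D>2$ there are infinite graphs $G$ and $G'$ of
bounded degree and girth at least $6$, with $\mad(G)=\mad(G')=D$, such that
$G$ has exactly one maximizing weight up to scaling and $G'$ has none.
\end{enumerate}
\end{theorem}

For graphs with shorter cycles, \cite[Theorem~1.4]{Xia} bounds $\Kmax(G)$
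from above in terms of $\mad(G)$. One might hope for an exact formula in
which the density of each finite subgraph is corrected by its short cycles.
Three features of \eqref{eq:xia} are relevant here. The value depends only
on which finite graphs occur in $G$. For finite $G$ it is a rational number
with denominator at most $|E|$, and it can be computed in polynomial time
\cite{Goldberg}. The first two features are lost at girth $5$, and so is
the third unless $\mathrm P=\mathrm{NP}$.

Let $\mathcal G_\Delta$ be the class of connected graphs of girth $5$ and
maximum degree at most $\Delta$. In the next two theorems, $\Delta$ is a
sufficiently large absolute constant.

\begin{theorem}[No density formula at girth five]\label{thm:five}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are infinite graphs $G_+,G\in\mathcal G_\Delta$ that have, up
to isomorphism, the same finite subgraphs and the same finite induced
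subgraphs, while
\[
\Kmax(G)<\Kmax(G_+)=-1.
\]
\item For every $n\ge1$ there is $G_n\in\mathcal G_\Delta$ with $O(n)$
vertices and
\[
0<-1-\Kmax(G_n)\le2^{-2^n}.
\]
In particular, $\Kmax(G_n)$ is not a rational number with denominator less
than $2^{2^n}$.
\end{enumerate}
\end{theorem}

Recall that $\exists\R$ is the class of problems that reduce in polynomial
time to deciding existential first-order sentences over the ordered field
$\R$. It contains NP.

\begin{theorem}[Complexity at girth five]\label{thm:hard}
For finite $G\in\mathcal G_\Delta$, deciding whether $\Kmax(G)\ge-1$ is
$\exists\R$-complete. Moreover, there is an absolute constant $\eps_0>0$
such that it is NP-hard to distinguish $\Kmax(G)=-1$ from
$\Kmax(G)\le-1-\eps_0$.
\end{theorem}

DasGupta and Kruzan \cite{DK} proved hardness results for a different
problem, in which Ollivier curvature is changed by inserting or deleting
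edges. Here the graph is fixed and only the weights vary.

Section~\ref{sec:prelim} collects the curvature identities that we need.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}; the main step is a
reduction of the subcritical case to a critical problem with smaller vertex
capacities. Section~\ref{sec:attain} proves Theorems~\ref{thm:attain}
and~\ref{thm:arith}. Section~\ref{sec:sim} shows that pentagons can force
linear equations between transition probabilities, and
Section~\ref{sec:five} deduces Theorems~\ref{thm:five} and~\ref{thm:hard}.

\section{Weighted curvature and the defect identity}\label{sec:prelim}

Let $d$ be the combinatorial distance, $N(x)$ the set of neighbors of $x$,
and $N[x]=N(x)\cup\{x\}$. For a weight $w$, an edge $e=xy$, and a set
$A\subseteq N(x)$, put
\[
d^w_x:=\sum_{z\sim x}w_{xz},\qquad
p^w_{xy}:=\frac{w_{xy}}{d^w_x},\qquad
p^w_x(A):=\sum_{z\in A}p^w_{xz},\qquad
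q^w_e:=p^w_{xy}+p^w_{yx}.
\]
We drop the superscript $w$ when the weight is clear. Let
$\Delta_wf(x)=\sum_{z\sim x}p_{xz}(f(z)-f(x))$. By \cite{MW}, the curvature
of $e=xy$ is
\begin{equation}\label{eq:dual}
\kappa^w_{\LLY}(e)=\inf\bigl\{\Delta_wf(x)-\Delta_wf(y):
f\text{ is $1$-Lipschitz},\ f(x)=0,\ f(y)=1\bigr\},
\end{equation}
and the reader may take this as the definition. It is enough to specify $f$
on $N[x]\cup N[y]$, because a $1$-Lipschitz function on a subset of a
metric space extends to the whole space.

Suppose that $\girth(G)\ge5$. For $e=xy$, let $\mathcal M(e)$ be the
bipartite graph that joins $u\in N(x)\setminus\{y\}$ to
$v\in N(y)\setminus\{x\}$ when $d(u,v)=2$, that is, when the path $uxyv$
lies on a pentagon. Give $u$ the mass $p^w_{xu}$ and $v$ the mass
$p^w_{yv}$, and let $\tau^w_e$ be the least mass of a vertex cover of
$\mathcal M(e)$. The following is a form of \cite[Lemma~4.4]{Xia}.

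\begin{lemma}[Vertex-cover formula]\label{lem:cover}
If $\girth(G)\ge5$, then
\begin{equation}\label{eq:cover}
\kappa^w_{\LLY}(e)=2q^w_e-2+\tau^w_e .
\end{equation}
In particular, $\kappa^w_{\LLY}(e)=2q^w_e-2$ if $\girth(G)\ge6$.
\end{lemma}

\begin{proof}
For $f$ as in \eqref{eq:dual}, put $g_u=f(u)+1\ge0$ and $h_v=2-f(v)\ge0$.
Then
\[
\Delta_wf(x)-\Delta_wf(y)=2q_e-2+\sum_up_{xu}g_u+\sum_vp_{yv}h_v,
\]
and $g_u+h_v\ge1$ on the edges of $\mathcal M(e)$. For $0<t<1$ the set
$\{u:g_u\ge t\}\cup\{v:h_v\ge1-t\}$ is thus a vertex cover. Averaging its
mass over $t$ shows that the two sums add up to at least $\tau_e$.

Conversely, let $(g,h)$ be the indicator of a vertex cover. The
corresponding $f$ takes values in $\{-1,0\}$ on $N[x]\setminus\{y\}$ and in
$\{1,2\}$ on $N[y]\setminus\{x\}$. These two sets are disjoint, and $xy$ is
the only edge between them. A difference $f(v)-f(u)=3$ occurs only if both
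$u$ and $v$ lie outside the cover, and then $d(u,v)=3$. Hence $f$ is
$1$-Lipschitz, which gives the reverse inequality.
\end{proof}

For numbers $a_{xy}$ indexed by ordered pairs of adjacent vertices and for
finite $S$, let $a(S,T)$ be the sum of $a_{xy}$ over $x\in S$ and $y\in T$.
With $S^c=V\setminus S$, we have
\begin{equation}\label{eq:count}
\sum_{x\in S}\sum_{y\sim x}a_{xy}
=\sum_{xy\in E(S)}(a_{xy}+a_{yx})+a(S,S^c).
\end{equation}
If $\girth(G)\ge6$, taking $a=p^w$ gives the \emph{defect identity}
\begin{equation}\label{eq:defect}
\delta(S)=\frac12\sum_{e\in E(S)}\bigl(\kappa^w_{\LLY}(e)-k_e\bigr)
+p^w(S,S^c),
\end{equation}
a version of the leakage identity \cite[Lemma~2.2]{Xia}.

\section{Tight capacities and prescribed lower bounds}\label{sec:main}

In this section $\girth(G)\ge6$, the function $k$ is fixed, and
$\lambda_e:=1+k_e/2>0$. The value of a function of vertices or edges on a
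finite set means its sum over that set, so that
$\delta(S)=|S|-\lambda(E(S))$. A sequence of finite sets $S_n\subseteq V$
is \emph{exhausting} if every vertex lies in all but finitely many of them.

We use the change of variables of \cite[Theorem~3.1]{LinLiu} and
\cite[Theorem~3.6]{Xia}. Put $\sigma(t)=e^t/(1+e^t)$, so that
$\sigma(t)+\sigma(-t)=1$. For $u:V\to\R$ let
\[
L_x(u):=\sum_{y\sim x}\lambda_{xy}\,\sigma(u_y-u_x)>0 .
\]
Every weight $w$ satisfies
\begin{equation}\label{eq:w-to-u}
p^w_{xy}=q^w_{xy}\,\sigma(u_y-u_x),\qquad\text{where }u_x=\log d^w_x .
\end{equation}
In the other direction, a function $u$ determines a weight with
$d^w_x=e^{u_x}L_x(u)$ by
\begin{equation}\label{eq:u-to-w}
w_{xy}:=\frac{\lambda_{xy}}{e^{-u_x}+e^{-u_y}},
\qquad\text{and then}\qquad
p^w_{xy}=\frac{\lambda_{xy}\,\sigma(u_y-u_x)}{L_x(u)}.
\end{equation}

\subsection{Potentials for tight capacities}

\begin{definition}[Tight capacity]
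For $c:V\to\R$ put $\delta_c(S):=c(S)-\lambda(E(S))$. We call $c$
\emph{tight} if \eqref{eq:H} holds with $\delta_c$ in place of $\delta$,
and $\delta_c(S_n)\to0$ for some exhausting sequence $(S_n)$.
\end{definition}

In the next lemma we allow infinite limits and then exclude them. The idea
is familiar from the extremal case of the prescribed mean curvature
equation \cite{Giusti}.

\begin{lemma}[Compactness]\label{lem:compact}
Let $c$ be tight and $o\in V$. Let $u^{(j)}:V\to\R$ satisfy $u^{(j)}_o=0$
and $\limsup_jL_x(u^{(j)})\le c_x$ for all $x$. Then a subsequence
converges pointwise to a function $u:V\to\R$ with $L_x(u)=c_x$ for all $x$.
\end{lemma}

\begin{proof}
Since $V$ is countable, we may assume that all the limits
\[
u_x:=\lim_ju^{(j)}_x\in[-\infty,\infty],\qquad
a_{xy}:=\lim_j\lambda_{xy}\,\sigma(u^{(j)}_y-u^{(j)}_x)
\]
exist. As $a_{xy}+a_{yx}=\lambda_{xy}$, identity \eqref{eq:count} gives
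\[
\delta_c(S)=\sum_{x\in S}\Bigl(c_x-\sum_{y\sim x}a_{xy}\Bigr)+a(S,S^c),
\]
and all terms on the right are nonnegative. Let $(S_n)$ be exhausting with
$\delta_c(S_n)\to0$. Taking $S=S_n$ shows that $\sum_ya_{xy}=c_x$ for every
$x$. Hence $\delta_c(S)=a(S,S^c)$ for every finite $S$.

It remains to show that $u$ is finite everywhere. Suppose not. Let
$A=\{u=+\infty\}$ if this set is nonempty, and $A=\{u>-\infty\}$ otherwise.
Since $u_o=0$, the set $A$ is nonempty and proper. Also $a_{xy}=0$ whenever
$x\in A$ and $y\notin A$. Therefore
\[
\delta_c(S_n\cap A)=a(S_n\cap A,\,A\setminus S_n)
\le a(S_n,S_n^c)=\delta_c(S_n)\longrightarrow0 .
\]
Choose an edge $xy$ with $x\in A$ and $y\notin A$. For large $n$ the set
$S_n\cap A$ contains $x$ but not $y$. This contradicts \eqref{eq:H} for
$\delta_c$.
\end{proof}

\begin{proposition}[Exact solvability]\label{prop:solve}
If $c$ is tight, there is $u:V\to\R$ with $L_x(u)=c_x$ for all $x$.
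\end{proposition}

\begin{proof}
We first solve a relaxed finite problem, as in \cite[Lemma~3.2]{Xia}. Let
$W\subseteq V$ be finite and $\eps>0$. On $[0,\infty)^W$ consider
\[
J(u):=\sum_{xy\in E(W)}\lambda_{xy}\log(e^{-u_x}+e^{-u_y})
+\sum_{x\in W}(c_x+\eps)u_x .
\]
Each logarithm is at least $-\min\{u_x,u_y\}$, so
\[
J(u)\ge\int_0^\infty\delta_c(\{x\in W:u_x>t\})\,dt+\eps\sum_{x\in W}u_x
\ge\eps\sum_{x\in W}u_x .
\]
Hence $J$ has a minimizer. Its partial derivatives there are nonnegative,
which means that
\[
\sum_{y\in N(x)\cap W}\lambda_{xy}\,\sigma(u_y-u_x)\le c_x+\eps
\qquad(x\in W).
\]
Apply this to the $j$th set of an exhausting sequence, with $\eps=1/j$.
Extend the minimizer arbitrarily to $V$ and subtract its value at a fixed
vertex $o$. By local finiteness, the resulting functions satisfy the
hypotheses of Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Reduction to a tight capacity}

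The constant capacity $1$ need not be tight. We lower it until the defect
tends to zero along an exhausting sequence, while keeping all the strict
inequalities in \eqref{eq:H}. To do so we average greedy vectors, in the
sense of Edmonds \cite{Edmonds}, with one vector starting at each vertex.

\begin{proposition}[Absorbing the slack]\label{prop:slack}
Assume \eqref{eq:H}. There is $m:V\to[0,1]$ such that $1-m$ is tight and
$m(x)>0$ whenever $\gamma(x)>0$.
\end{proposition}

\begin{proof}
For finite $S$ and $T$, let $F(S,T)$ be the set of edges between
$S\setminus T$ and $T\setminus S$. Counting edges gives
\begin{equation}\label{eq:submod}
\delta(S)+\delta(T)=\delta(S\cup T)+\delta(S\cap T)+\lambda(F(S,T)).
\end{equation}
For finite $P$ put
\[
r(P):=\inf\{\delta(S):S\supseteq P,\ S\text{ finite}\}.
\]
Then $r$ is nondecreasing, $0\le r(P)\le\delta(P)\le|P|$, and
$r(\{x\})=\gamma(x)$. By \eqref{eq:submod}, $r$ is submodular:
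$r(P)+r(Q)\ge r(P\cup Q)+r(P\cap Q)$.

Enumerate $V$ as $x_1,x_2,\dots$ and put $P_n=\{x_1,\dots,x_n\}$. For a
fixed $j$, move $x_j$ to the front to obtain an enumeration
$z_1,z_2,\dots$. Let $Z_i=\{z_1,\dots,z_i\}$ and $Z_0=\varnothing$, and
define
\[
m_j(z_i):=r(Z_i)-r(Z_{i-1})\ge0 .
\]
If $S$ is finite and $z_i\in S$, submodularity gives
$m_j(z_i)\le r(S\cap Z_i)-r(S\cap Z_{i-1})$. Summing over $z_i\in S$ proves
the first of the relations
\begin{equation}\label{eq:greedy}
m_j(S)\le r(S),\qquad m_j(x_j)=\gamma(x_j),\qquad
m_j(P_n)=r(P_n)\quad(n\ge j).
\end{equation}
The other two hold because $Z_1=\{x_j\}$ and $Z_n=P_n$ for $n\ge j$. In
particular $0\le m_j\le1$.

Let $t_j=2^{-j}$ if $V$ is infinite and $t_j=1/|V|$ if $V$ is finite. Put
$m=\sum_jt_jm_j$ and $c=1-m$. Then $m(x_j)\ge t_j\gamma(x_j)$, and
\begin{equation}\label{eq:average}
\delta_c(S)=\sum_jt_j\bigl(\delta(S)-m_j(S)\bigr)
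\end{equation}
is a sum of nonnegative terms. This proves the first line of \eqref{eq:H}
for $\delta_c$.

For the second line, let $x\sim y$ with $y=x_j$, and put
$\beta=\min\{\gamma(x,y),\lambda_{xy}\}>0$. Let $S$ and $T$ be finite, with
$x\in S$, $y\notin S$, and $y\in T$. If $x\in T$, then
$\delta(S\cap T)\ge\gamma(x,y)$. If $x\notin T$, then $xy\in F(S,T)$. In
both cases \eqref{eq:greedy} and \eqref{eq:submod} give
\[
m_j(S)+\gamma(y)=m_j(S\cup\{y\})\le\delta(S\cup T)
\le\delta(S)+\delta(T)-\beta .
\]
The infimum of $\delta(T)$ over such $T$ is $\gamma(y)$, so
$\delta(S)-m_j(S)\ge\beta$. By \eqref{eq:average} we get
$\delta_c(S)\ge t_j\beta$, and this bound does not depend on $S$.

Finally, if $V$ is finite, then $m(V)=r(V)=\delta(V)$ and we take $S_n=V$.
If $V$ is infinite, choose a finite $S_n\supseteq P_n$ with
$\delta(S_n)\le r(P_n)+1/n$. By \eqref{eq:greedy},
$m(S_n)\ge m(P_n)\ge(1-2^{-n})r(P_n)$. Hence
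\[
\delta_c(S_n)\le\frac1n+2^{-n}r(P_n)\le\frac1n+n2^{-n}\longrightarrow0 .
\qedhere
\]
\end{proof}

\subsection{Existence and the critical alternative}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $w$ is $k$-admissible, then \eqref{eq:defect} gives $\delta(S)\ge0$ and
$\gamma(x,y)\ge p^w_{xy}>0$. Thus \eqref{eq:H} is necessary.

Assume \eqref{eq:H}. Propositions~\ref{prop:slack} and~\ref{prop:solve}
give $u$ with $L_x(u)=1-m(x)\le1$ for all $x$. The weight \eqref{eq:u-to-w}
satisfies
\[
q^w_{xy}=\lambda_{xy}\left(\frac{\sigma(u_y-u_x)}{L_x(u)}
+\frac{\sigma(u_x-u_y)}{L_y(u)}\right)\ge\lambda_{xy},
\]
so it is $k$-admissible by Lemma~\ref{lem:cover}. If $\gamma(x)>0$ for all
$x$, then $m>0$ everywhere and the inequality is strict on every edge. This
is case (ii).

Otherwise there are a vertex $o$ and finite sets $S_n\ni o$ with
$\delta(S_n)\to0$. If $x\in S_n$ for all large $n$ and $y\sim x$, then
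$\gamma(x,y)>0$ forces $y\in S_n$ for all large $n$. Since $G$ is
connected, $(S_n)$ is exhausting. Hence $\gamma(x)=0$ for all $x$, and the
capacity $1$ is tight. Applying \eqref{eq:defect} to $S_n$ shows that every
$k$-admissible weight has curvature exactly $k$.

To prove uniqueness, let $w$ and $w'$ be $k$-admissible, with transition
probabilities $p$ and $p'$. Put $u=\log d^w$ and $u'=\log d^{w'}$. Both
weights have $q_e=\lambda_e$ on every edge, and by \eqref{eq:defect},
\begin{equation}\label{eq:flux}
p(S,S^c)=\delta(S)=p'(S,S^c)\qquad(S\text{ finite}).
\end{equation}
Suppose that $u'-u$ is not constant. Choose $t$ so that $A=\{u'-u>t\}$ is
nonempty and proper. By \eqref{eq:w-to-u}, $p_{xy}>p'_{xy}$ for every edge
$xy$ with $x\in A$ and $y\notin A$. Applying \eqref{eq:flux} to
$T_n=S_n\cap A$ gives
\[
(p-p')(T_n,A^c)=(p'-p)(T_n,A\setminus S_n)\le p'(S_n,S_n^c)=\delta(S_n)
\longrightarrow0 .
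\]
The left side is a sum of positive terms, and for large $n$ it includes the
term of any fixed edge leaving $A$. This is a contradiction. So $u'-u$ is
constant, $p=p'$, and $w'$ is a multiple of $w$.

Finally, suppose that $\liminf_j\kappa^{w^{(j)}}_{\LLY}(e)\ge k_e$ for all
$e$. Rescale so that $d_o^{w^{(j)}}=1$, and let $u^{(j)},p^{(j)},q^{(j)}$
be as in \eqref{eq:w-to-u}. Then $\liminf_jq^{(j)}_e\ge\lambda_e$, so
\[
\limsup_jL_x(u^{(j)})
=\limsup_j\sum_{y\sim x}\frac{\lambda_{xy}}{q^{(j)}_{xy}}\,p^{(j)}_{xy}\le1.
\]
By Lemma~\ref{lem:compact}, every subsequence has a further subsequence
along which $u^{(j)}\to u$, where $L_x(u)=1$ for all $x$. Along it,
$\liminf_jp^{(j)}_{xy}\ge\lambda_{xy}\sigma(u_y-u_x)$. Both $p^{(j)}_{xy}$
and $\lambda_{xy}\sigma(u_y-u_x)$ sum to $1$ over $y\sim x$, so the former
converges to the latter. Thus $w^{(j)}_{xy}=e^{u^{(j)}_x}p^{(j)}_{xy}$
converges to the weight \eqref{eq:u-to-w}, which is the unique
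$k$-admissible weight with $d_o^w=1$. It follows that the whole sequence
converges to this weight.
\end{proof}

\section{Attainment on infinite graphs}\label{sec:attain}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Apply Theorem~\ref{thm:main} with $k\equiv4/\mad(G)-2$. The $k$-admissible
weights are the maximizing weights, and $\delta=2b/\mad(G)\ge0$. Hence
\eqref{eq:H} is equivalent to \eqref{eq:balanced}. In the critical case the
maximizing weight is unique up to scaling and has constant curvature.

In the subcritical case $G$ is infinite, because a finite graph has a
nonempty set $S$ with $b(S)=0$. Take a weight whose curvature exceeds $k$
on every edge. Changing it on one edge affects only finitely many
curvatures, and does so continuously. A small change therefore gives a
second maximizing weight, which is not a multiple of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
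(i) If a finite subgraph has average degree $\mad(G)$, then its vertex set
$S$ has $b(S)=0$. Some edge leaves $S$, so \eqref{eq:balanced} fails.
Otherwise $b(S)>0$ for all finite nonempty $S$. If $s$ is the denominator
of $\mad(G)$, then $b(S)\ge1/(2s)$ for all such $S$. By
Theorem~\ref{thm:attain}, maximizing weights exist and are not unique.

(ii) Put $\alpha=D/2-1>0$. Let $\rho_0=1$, and for $i\ge1$ let
$\rho_i\in(0,1)$ be the fractional part of $\alpha i$. The numbers
\[
n_i:=\alpha+\rho_{i-1}-\rho_i\qquad(i\ge1)
\]
are integers between $0$ and $M:=\lfloor\alpha\rfloor+1$. Put
$N=2(3M+2)^5+1$.

Start with the one-way infinite path on $\{1,2,\dots\}$. For $i=1,2,\dots$
in turn, add $n_i$ chords issuing from $i$, one at a time. As the target of
each chord choose a vertex $j\le\max\{i,N\}$ that is currently at distance
at least $5$ from $i$ and has so far been a target fewer than $2M$ times.
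Such a vertex exists. Indeed, degrees never exceed $3M+2$, so at most
$(3M+2)^5<N/2$ vertices are too close to $i$. At most $Mi$ chords have been
added, so at most $i/2$ vertices have been targets $2M$ times. The
resulting graph $G$ has bounded degree and girth at least $6$.

Decompose a finite nonempty set $S$ into maximal intervals
$\{s+1,\dots,t\}$. Such an interval spans $t-s-1$ edges of the path, and
$\alpha(t-s)+\rho_s-\rho_t$ chords issue from it. Summing over the
intervals gives
\begin{equation}\label{eq:intervals}
\frac D2|S|-|E(S)|\ge\sum\bigl((1-\rho_s)+\rho_t\bigr)>0 .
\end{equation}
If $S=\{1,\dots,n\}$ with $n\ge N$, then every chord issuing from $S$ ends
in $S$, and the left side equals $\rho_n$. It follows that $\mad(G)=D$, so
the left side of \eqref{eq:intervals} is $b(S)$. Since $\alpha$ is
irrational, $\inf_{n\ge N}\rho_n=0$, and hence $\inf_{S\ni1}b(S)=0$.

Suppose that $x\in S$ and $y\notin S$. The interval containing $x$ has
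$t<y$ if $x<y$, and has $1\le s<x$ if $y<x$. By \eqref{eq:intervals},
\[
b(S)\ge\min_{1\le i<\max\{x,y\}}\min\{\rho_i,1-\rho_i\}>0 .
\]
Theorem~\ref{thm:attain} now shows that $G$ has exactly one maximizing
weight up to scaling.

Let $G'$ be obtained from $G$ by attaching a leaf $z$ to the vertex $1$.
Adding $z$ to a set increases the left side of \eqref{eq:intervals} by at
least $\alpha$, so $\mad(G')=D$. The sets $\{1,\dots,n\}$ show that
\eqref{eq:balanced} fails for the pair $(1,z)$.
\end{proof}

\section{Pentagons and transition systems}\label{sec:sim}

\begin{definition}[Transition system]
A \emph{transition system} $\Sigma$ consists of a nonempty simple graph $R$
without isolated vertices, possibly disconnected, and a family of equations
\[
p_x(A)=p_y(B),\qquad A\subseteq N_R(x),\quad B\subseteq N_R(y),
\]
where $x=y$ is allowed. Let $H(\Sigma)$ be the multigraph obtained from $R$
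by adding an edge $xy$, called a \emph{link}, for each equation. We require
$H(\Sigma)$ to be connected and to have finite maximum degree, which we
call the \emph{degree} of $\Sigma$. The \emph{violation} of a weight $w$ on
$R$ is the supremum of $|p^w_x(A)-p^w_y(B)|$ over the equations. We write
$\err(\Sigma)\in[0,1]$ for the infimum of the violation over all weights.
\end{definition}

\begin{theorem}[Simulation]\label{thm:sim}
To every transition system $\Sigma$ one can associate a connected graph
$G(\Sigma)$ of girth $5$ such that
\begin{equation}\label{eq:sim}
10^{-6}\err(\Sigma)\le-1-\Kmax(G(\Sigma))\le\err(\Sigma).
\end{equation}
Its maximum degree is bounded in terms of the degree of $\Sigma$. For
finite systems of bounded degree, $G(\Sigma)$ has $O(|V(R)|)$ vertices and
can be constructed in polynomial time.
\end{theorem}

The links will become edges of $G(\Sigma)$. A curvature bound close to $-1$
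will force their transition probabilities to be small, and the pentagons
through each link will then enforce its equation.

\subsection{Normalization}

Fix a connected $5$-regular graph $Z$ of girth $8$ with $425$ edges, namely
the incidence graph of a generalized quadrangle of order $(4,4)$
\cite{Benson}, and fix a root in $Z$. We transform $\Sigma$ in three steps.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Subdivide every edge of $R$ twice, and read the old equations on the
corresponding new neighbors. At each new vertex add the equation saying
that its two transition probabilities are equal.
\item Replace each equation $p_x(A)=p_y(B)$, old or new, by the eight
equations
\[
p_x(A)=p_{z_1}(\{s_1\})=\dots=p_{z_7}(\{s_7\})=p_y(B),
\]
where $z_i$ is the center of a new star with two leaves, one of which is
$s_i$.
\item At every vertex now present, attach a copy of $Z$ by its root. Give
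each nonroot vertex of the copy one pendant edge in the underlying graph.
The edges $yz$ of the copy are links, with the trivial equation in which
$A$ and $B$ are the full neighborhoods of $y$ and $z$ in the underlying
graph.
\end{enumerate}
Call the resulting system $\Sigma'$ and its underlying graph $R'$, and put
$H=H(\Sigma')$. A cycle of $H$ lies in a copy of $Z$, or contains a whole
chain from (b), or is a subdivided cycle of $R$. So $H$ is simple and has
girth at least $8$. Every end of a link belongs to a copy of $Z$.

\begin{lemma}[Error under normalization]\label{lem:normal}
We have $\err(\Sigma')\le\err(\Sigma)\le88\err(\Sigma')$.
\end{lemma}

\begin{proof}
Given a weight on $R$ and $\eta>0$, give the three parts of each subdivided
edge the original weight. In each chain give all $p_{z_i}(\{s_i\})$ a
common value in $(0,1)$ within $\eta$ of $p_x(A)$. The violation increases
by at most $\eta$, which proves the first inequality.

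Conversely, let $w'$ be a weight on $R'$ with violation at most $\eps/8$.
Then the equations present after step (a) hold within $\eps$. Suppose that
$\eps\le1/10$. The weights of consecutive parts of a subdivided edge differ
by a factor of at most $\beta=(1+\eps)/(1-\eps)$. Let $w$ give each edge of
$R$ the weight of its middle part. For $x\in V(R)$, the numbers $p^w_x(A)$
and $p^{w'}_x(A)$ differ by a factor of at most $\beta^2$, hence by at most
$\beta^2-1\le5\eps$. Therefore $\err(\Sigma)\le11\eps$. This bound is
trivial when $\eps>1/10$.
\end{proof}

\subsection{The girth-five graph}

Call the edges of $R'$ \emph{solid}. A path $uxyv$ in $H$ is \emph{marked}
if $ux$ and $yv$ are solid and one of the following holds:
\begin{itemize}
\item $xy$ is solid;
\item $xy$ is a link with equation $p_x(A)=p_y(B)$, and $u\in A$ if and
only if $v\in B$.
\end{itemize}
For each marked path $uxyv$, taken up to reversal, add to $H$ a new
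\emph{auxiliary} vertex adjacent to $u$ and $v$. This defines
$G=G(\Sigma)$. For a weight $w$ on $G$ and $x\in V(H)$, let
\[
\ell_x:=1-p^w_x(N_{R'}(x))
\]
be the probability of leaving $x$ along an edge that is not solid.

\begin{lemma}[Curvature of a link]\label{lem:link}
The graph $G$ has girth $5$. Let $e=xy$ be a link with equation
$p_x(A)=p_y(B)$, and put $\bar A=N_{R'}(x)\setminus A$ and
$\bar B=N_{R'}(y)\setminus B$. For every weight $w$ on $G$,
\begin{equation}\label{eq:link}
\kappa^w_{\LLY}(e)+1=2q_e-\frac{\ell_x+\ell_y}2
-\frac{|p_x(A)-p_y(B)|+|p_x(\bar A)-p_y(\bar B)|}2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\girth(H)\ge8$, the ends of a marked path are at distance $3$ in
$H$, and no other path of length $3$ in $H$ joins them. Auxiliary vertices
are pairwise nonadjacent, so a cycle of length at most $5$ in $G$ contains
one or two of them. If it contains one, it is the pentagon formed by that
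vertex and its marked path. If it contains two, it also has length $5$,
because distinct auxiliary vertices have distinct neighborhoods. Marked
paths exist by step (c), so $\girth(G)=5$.

A pentagon through $e$ with two auxiliary vertices $g,g'$ would have the
form $x\,g\,z\,g'\,y$. The marked paths of $g$ and $g'$, together with $e$,
would form a closed walk of length $7$ in $H$. Such a walk contains an odd
cycle of length at most $7$, which is impossible. Hence every pentagon
through $e$ comes from one marked path. The link $e$ is the middle edge of
this path, since the outer edges are solid.

Consequently the edges of $\mathcal M(e)$ are exactly the pairs in
$(A\times B)\cup(\bar A\times\bar B)$, and
\[
\tau_e=\min\{p_x(A),p_y(B)\}+\min\{p_x(\bar A),p_y(\bar B)\}.
\]
Now use \eqref{eq:cover} and $2\min\{s,t\}=s+t-|s-t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
The assertions about degree, size, and running time are clear from the
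construction. If $w$ is a weight on $G$ and $w'$ is its restriction to
$R'$, then $p^w_x(A)=(1-\ell_x)p^{w'}_x(A)$ for $A\subseteq N_{R'}(x)$.
Hence
\begin{equation}\label{eq:restrict}
|p^w_x(A)-p^{w'}_x(A)|\le\ell_x .
\end{equation}

Suppose that $\kappa^w_{\LLY}\ge-1-\eps$ on every edge, for some
$\eps\in\R$. Sum \eqref{eq:link} over the edges of a copy of $Z$. These
edges are not solid, so $\sum_{e\in E(Z)}q_e\le\sum_{z\in V(Z)}\ell_z$.
Since $Z$ is $5$-regular,
\[
-425\,\eps\le\Bigl(2-\frac52\Bigr)\sum_{z\in V(Z)}\ell_z .
\]
Thus $\eps\ge0$, and $\ell_z\le850\eps$ at every end of a link. For any
link $e=xy$ we have $q_e\le\ell_x+\ell_y$, so \eqref{eq:link} gives
$|p^w_x(A)-p^w_y(B)|\le2\eps+3(\ell_x+\ell_y)$. By \eqref{eq:restrict},
\[
|p^{w'}_x(A)-p^{w'}_y(B)|\le2\eps+4(\ell_x+\ell_y)\le6802\,\eps .
\]
Lemma~\ref{lem:normal} yields
$\err(\Sigma)\le88\cdot6802\,\eps\le10^6\eps$. This proves the first
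inequality in \eqref{eq:sim}.

For the second, let $w'$ be a weight on $R'$ with violation $\eps$, and let
$\eta>0$. Extend $w'$ to a weight $w$ on $G$ so that the two edges at each
auxiliary vertex have equal weights and $\ell_x\le\eta$ for all
$x\in V(H)$. For the latter it suffices that each new edge at $x$ has
weight at most $\eta\,d^{w'}_x/\deg_G(x)$, which puts two positive upper
bounds on each value to be chosen.

An edge at an auxiliary vertex has $q_e>1/2$, so its curvature exceeds
$-1$. A link has curvature at least $-1-\eps-3\eta$, by \eqref{eq:link} and
\eqref{eq:restrict}. If $e=xy$ is solid, then $\mathcal M(e)$ joins every
vertex of $N_{R'}(x)\setminus\{y\}$ to every vertex of
$N_{R'}(y)\setminus\{x\}$. A vertex cover contains one of these two sets,
so
\[
\tau_e\ge\min\{1-\ell_x-p_{xy},\,1-\ell_y-p_{yx}\}\ge1-\eta-q_e ,
\]
and $e$ has curvature at least $-1-\eta$. Letting $\eta\to0$ and taking the
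infimum over $w'$, we obtain
$\Kmax(G)\ge-1-\err(\Sigma')\ge-1-\err(\Sigma)$.
\end{proof}

\section{Failure of density formulas at girth five}\label{sec:five}

The equations of a transition system are linear. Nonlinear constraints come
from reversibility: the product of the transition probabilities around a
cycle is the same in both directions. Both constructions below rest on this
fact.

\subsection{Two graphs with the same finite subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:five}\textup{(i)}]
Let $R$ have vertices $a_n,b_n,c_n$ and edges $a_na_{n+1}$, $b_nb_{n+1}$,
$a_nb_n$, $a_nc_n$ for $n\in\Z$. Let $\Sigma$ consist of the following four
equations for each $n$:
\begin{gather*}
p_{a_n}(\{a_{n-1}\})=p_{a_n}(\{a_{n+1}\}),\qquad
p_{a_n}(\{a_{n+1}\})=p_{a_n}(\{b_n,c_n\}),\\
p_{b_n}(\{b_{n+1}\})=p_{b_n}(\{a_n\}),\qquad
p_{b_n}(\{b_{n-1}\})=p_{b_n}(\{a_n,b_{n+1}\}).
\end{gather*}
Let $\Sigma_+$ consist of the subgraph induced on the vertices with
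$n\ge0$ and the equations with $n\ge1$. Put $G=G(\Sigma)$ and
$G_+=G(\Sigma_+)$.

The graph $H(\Sigma_+')$ is an induced subgraph of $H(\Sigma')$, and a path
in it is marked for one system exactly when it is marked for the other.
Hence $G_+$ is an induced subgraph of $G$. The shift $n\mapsto n-1$ induces
an automorphism of $G$, and the images of $G_+$ under its powers increase
to $G$. So $G$ and $G_+$ have the same finite subgraphs and the same finite
induced subgraphs.

The system $\Sigma_+$ is solved by
\[
w_{a_na_{n+1}}=2,\qquad w_{a_nb_n}=w_{b_nb_{n+1}}=2^{-n},\qquad
w_{a_nc_n}=2-2^{-n}\qquad(n\ge0).
\]
By Theorem~\ref{thm:sim}, $\Kmax(G_+)=-1$.

Suppose that a weight on $R$ has violation at most $1/100$ for $\Sigma$.
The three probabilities in the equations at $a_n$ are then within $1/100$
of $1/3$. The probabilities of moving from $b_n$ to $b_{n-1},b_{n+1},a_n$
are within $1/100$ of $1/2,1/4,1/4$. With $A_n=w_{a_na_{n+1}}$ and
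$B_n=w_{b_nb_{n+1}}$, this gives
\[
A_{n-1}\le\tfrac43A_n,\qquad B_{n-1}\ge\tfrac32B_n,\qquad
B_n\le2w_{a_nb_n}\le4A_n\qquad(n\in\Z).
\]
The first two inequalities force $B_n/A_n\to\infty$ as $n\to-\infty$,
contrary to the third. Hence $\err(\Sigma)\ge1/100$, and
$\Kmax(G)\le-1-10^{-8}$.
\end{proof}

\subsection{Polynomial equations}

An \emph{arithmetic system} $\Phi$ is a finite set of equations of the
forms
\[
\xi=1,\qquad\xi=\eta,\qquad\xi+\eta=\zeta,\qquad\xi\eta=\zeta,
\]
in variables ranging over $[0,2]$. A variable may be repeated within an
equation, but it occurs at most six times in all. Let $\err(\Phi)$ be the
minimum, over all assignments, of the largest absolute difference between
the two sides of an equation. Thus $\err(\Phi)=0$ exactly when $\Phi$ is
solvable.

\begin{proposition}[Arithmetic encoding]\label{prop:encode}
There are absolute constants $\Delta$ and $C$ with the following property.
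From an arithmetic system $\Phi$ in $n$ variables one can construct, in
polynomial time, a graph $G_\Phi\in\mathcal G_\Delta$ with $O(n)$ vertices
such that
\[
C^{-1}\err(\Phi)\le-1-\Kmax(G_\Phi)\le\err(\Phi).
\]
\end{proposition}

\begin{proof}
We build a transition system $\Sigma$ whose underlying graph is a disjoint
union of pieces of bounded size. In a star, $p(\cdot)$ denotes the
transition probabilities at the center. To impose an equation $p_x(A)=j/8$,
take a new star with eight leaves, equate the probability of its first leaf
with that of each other leaf, and equate $p_x(A)$ with the probability of a
set of $j$ leaves.

For each variable $\xi$, take a star with three leaves $s,t,t'$, impose
$p(\{s,t\})=1/4$, and write $X_\xi=p(\{s\})$. Encode $\xi=1$ by $X_\xi=1/8$
and $\xi=\eta$ by $X_\xi=X_\eta$. For $\xi+\eta=\zeta$, take a new star
with three leaves $s,t,t'$ and impose
\[
p(\{s\})=X_\xi,\qquad p(\{t\})=X_\eta,\qquad p(\{s,t\})=X_\zeta .
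\]
For $\xi\eta=\zeta$, take a new triangle on vertices $1,2,3$, with one
pendant edge at each vertex, and impose
\[
p_{12}=X_\xi,\qquad p_{23}=X_\eta,\qquad p_{13}=X_\zeta,\qquad
p_{21}=p_{32}=p_{31}=\tfrac18 .
\]
To make $H(\Sigma)$ connected, join the centers of the variable stars in a
chain by equations $p_x(\varnothing)=p_y(\varnothing)$. The system $\Sigma$
has $O(n)$ vertices, and its degree is bounded by an absolute constant.

Given an assignment in $(0,2)^n$, weight the stars so that all constants
are exact, $X_\xi=\xi/8$ for every variable, and each addition star has
$p(\{s\})=\xi/8$ and $p(\{t\})=\eta/8$. On a triangle take
\[
w_{12}=\xi,\qquad w_{23}=w_{13}=\xi\eta,
\]
and give the pendant edges at $1,2,3$ the positive weights
$8-\xi-\xi\eta$, $\xi(7-\eta)$, and $6\xi\eta$. The weighted degrees are
$8$, $8\xi$, and $8\xi\eta$. So $p_{13}=\xi\eta/8$, and the other five
probabilities are exactly as required. The violation of this weight is at
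most the error of the assignment. Since $(0,2)^n$ is dense in $[0,2]^n$, we
get $\err(\Sigma)\le\err(\Phi)$.

Conversely, take a weight with violation $\eps$. The constants are correct
within $O(\eps)$, so $8X_\xi\le2+O(\eps)$; here and below the implied
constants are absolute. Put $\xi=\min\{2,8X_\xi\}$, so that
$X_\xi=\xi/8+O(\eps)$. The linear equations of $\Phi$ then hold within
$O(\eps)$. On a triangle, every weight satisfies
\[
p_{12}\,p_{23}\,p_{31}=p_{21}\,p_{32}\,p_{13},
\]
and this gives $\xi\eta/512=\zeta/512+O(\eps)$. Hence
$\err(\Phi)=O(\err(\Sigma))$. The proposition follows from
Theorem~\ref{thm:sim}, with $G_\Phi=G(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}\textup{(ii)}]
Let $\Phi_n$ be the system
\[
\omega=1,\qquad\xi_0+\xi_0=\omega,\qquad
\xi_i\xi_i=\xi_{i+1}\quad(0\le i<n),\qquad\xi_n+\xi_n=\xi_n .
\]
Without the last equation, its only solution has $\xi_i=2^{-2^i}$. This
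assignment misses the last equation by $2^{-2^n}$. Therefore
$0<\err(\Phi_n)\le2^{-2^n}$, and we take $G_n=G_{\Phi_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Hardness for $\exists\R$.} Abrahamsen, Adamaszek, and Miltzow
\cite{AAM} proved that it is $\exists\R$-complete to decide whether a
system of equations $\xi=1$, $\xi+\eta=\zeta$, $\xi\eta=1$ has a solution
with all variables in $[1/2,2]$. Given such a system, let the variables
range over $[0,2]$, and add new variables $\omega,\theta$ with $\omega=1$
and $\theta+\theta=\omega$. Replace each $\xi\eta=1$ by $\xi\eta=\omega$.
Enforce $\xi\ge1/2$ by an equation $\theta+\xi'=\xi$ with a new variable
$\xi'$. Finally, replace the occurrences of each variable by distinct
copies, joined in a chain of equalities. We obtain an arithmetic system
$\Phi$ that is solvable exactly when the given system is. By
Proposition~\ref{prop:encode}, this happens exactly when
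$\Kmax(G_\Phi)\ge-1$.

\emph{Hardness of approximation.} Given a family of triples of Boolean
variables, it is NP-complete to decide whether some assignment makes
exactly one variable in each triple true \cite{Schaefer}. For each
occurrence of a Boolean variable take a real variable $\xi$ with
$\xi\xi=\xi$, and join the copies of one Boolean variable in a chain of
equalities. For each triple add
\[
\xi_1+\xi_2=\zeta,\qquad\zeta+\xi_3=\omega,\qquad\omega=1,
\]
with new variables $\zeta,\omega$. This is an arithmetic system $\Phi$, and
$\err(\Phi)=0$ if the instance is satisfiable. Conversely, suppose that all
equations hold within $1/20$. Then each copy is within $1/10$ of $0$ or
$1$. After rounding, the copies of each Boolean variable agree. The sum
over each triple is an integer within $3/10+3/20$ of $1$, so it equals $1$.
Thus $\err(\Phi)>1/20$ for every unsatisfiable instance, and
Proposition~\ref{prop:encode} gives the claim with $\eps_0=1/(20C)$.

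\emph{Membership in $\exists\R$.} Let $G$ be finite, of girth $5$. The
right side of \eqref{eq:cover} is a continuous function $\kappa_e(p)$ of
the array $p=(p_{xy})$. Let $\mathcal P$ be the closure of the set of all
arrays $p^w$. It is compact, so $\Kmax(G)\ge-1$ if and only if some
$p\in\mathcal P$ has $\kappa_e(p)\ge-1$ for all $e$. By the max-flow
min-cut theorem, $\tau_e$ is the largest total of a nonnegative function on
the edges of $\mathcal M(e)$ whose sum at each vertex is at most the mass
of that vertex. Hence $\kappa_e(p)\ge-1$ is an existential condition of
polynomial size.

We claim that $p\in\mathcal P$ if and only if $\sum_{y\sim x}p_{xy}=1$ for
all $x$ and there are real numbers $w_e>0$, $D_x>0$, $h_e$, and $h_x$ such
that, for every ordered pair $x\sim y$,
\[
\bigl(h_{xy}=h_x\text{ and }D_xp_{xy}=w_{xy}\bigr)
\quad\text{or}\quad
\bigl(h_{xy}<h_x\text{ and }p_{xy}=0\bigr).
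\]
Given such numbers, the transition probabilities of the weights
$j^{h_e}w_e$ tend to $p$ as $j\to\infty$. Conversely, let
$p^{w^{(j)}}\to p$. Pass to a subsequence along which every ratio
$w^{(j)}_e/w^{(j)}_f$ converges in $[0,\infty]$. Finiteness of this limit
is a total preorder on $E$, so there are numbers $h_e$ with $h_e\le h_f$
exactly when the limit is finite. In each level set of $h$ fix an edge $f$,
and put $w_e=\lim_jw^{(j)}_e/w^{(j)}_f\in(0,\infty)$ on that level set. Let
$h_x$ be the maximum of $h_e$ over the edges at $x$, and let $D_x$ be the
sum of $w_e$ over the edges at $x$ that attain it. These numbers satisfy
the displayed condition, which proves the claim. So $p\in\mathcal P$ is
also an existential condition of polynomial size, and the problem lies in
$\exists\R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM}
M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow,
\emph{The art gallery problem is $\exists\R$-complete},
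J. ACM \textbf{69} (2022), Art.~4; arXiv:1704.06969.

\bibitem{Benson}
C.~T. Benson,
\emph{Minimal regular graphs of girths eight and twelve},
Canad. J. Math. \textbf{18} (1966), 1091--1094.

\bibitem{DK}
B.~DasGupta and K.~Kruzan,
\emph{On identifying critical network edges via analyzing changes in shapes
(curvatures)}, arXiv:2602.19328 (2026).

\bibitem{Edmonds}
J.~Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
Combinatorial Structures and Their Applications, Gordon and Breach, New
York, 1970, 69--87.

\bibitem{Giusti}
E.~Giusti,
\emph{On the equation of surfaces of prescribed mean curvature. Existence
and uniqueness without boundary conditions},
Invent. Math. \textbf{46} (1978), 111--137.

\bibitem{Goldberg}
A.~V. Goldberg,
\emph{Finding a maximum density subgraph},
Tech. Report UCB/CSD-84-171, University of California, Berkeley, 1984.

\bibitem{HLL}
B.~Hua, Y.~Lin, and S.~Liu,
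\emph{The Ollivier Ricci flow with prescribed curvature on infinite
graphs}, arXiv:2606.09017 (2026).

\bibitem{LinLiu}
Y.~Lin and S.~Liu,
\emph{The Ricci flow with prescribed curvature on graphs},
arXiv:2603.10479 (2026).

\bibitem{LLY}
Y.~Lin, L.~Lu, and S.-T. Yau,
\emph{Ricci curvature of graphs},
Tohoku Math. J. (2) \textbf{63} (2011), 605--627.

\bibitem{MW}
F.~M\"unch and R.~K. Wojciechowski,
\emph{Ollivier Ricci curvature for general graph Laplacians: heat equation,
Laplacian comparison, non-explosion and diameter bounds},
Adv. Math. \textbf{356} (2019), 106759.

\bibitem{Ollivier}
Y.~Ollivier,
\emph{Ricci curvature of Markov chains on metric spaces},
J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{RS}
U.~G. Rothblum and H.~Schneider,
\emph{Scalings of matrices which have prespecified row sums and column sums
via optimization},
Linear Algebra Appl. \textbf{114/115} (1989), 737--764.

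\bibitem{Schaefer}
T.~J. Schaefer,
\emph{The complexity of satisfiability problems},
Proc. 10th ACM Symposium on Theory of Computing, 1978, 216--226.

\bibitem{Xia}
Q.~Xia,
\emph{Extremal Lin--Lu--Yau curvature: graph density, girth, and short
cycles}, arXiv:2609.08670 (2026).

\bibitem{XiaP}
Q.~Xia,
\emph{Curvature-distortion numbers of graphs: prescribed Lin--Lu--Yau
curvature lower bounds}, arXiv:2610.21454 (2026).

\end{thebibliography}

\end{document}
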